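# A short proof of convergence for the free boundary free elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deckelnick, Grunau, Nürnberg, Wheeler and Wheeler proved that the free elastic flow of a curve between two parallel lines converges exponentially to a straight segment, provided the turning number is zero and the scale-invariant bending energy is at most $1.9615\,\pi$. We give a short elementary proof, valid below the slightly larger level $5\pi^2/8=1.9634\ldots\pi$. It rests on an identity for the tangent angle and on Wirtinger's inequality.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. For a smooth immersed curve $\gamma:[-1,1]\to\mathbb C$, with parameter $\rho$, let $s$ be arclength, $\tau=\gamma_s$ and $\nu=i\tau$. The curvature $\kappa$ is defined by $\tau_s=\kappa\nu$. Put

$$
L=\int ds,\qquad E=\frac12\int\kappa^2\,ds,\qquad \hat E=LE,\qquad F=\kappa_{ss}+\tfrac12\kappa^3 .
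$$

Let $\mathcal X$ be the set of such curves with $\operatorname{Re}\gamma(\pm1)=\pm1$, and with $\tau$ horizontal and $\kappa_s=0$ at both endpoints. The *free boundary free elastic flow* is

$$
\partial_t\gamma=-F\nu,\qquad \gamma(\cdot,t)\in\mathcal X. \tag{1}
$$

Solutions are understood to be smooth for $t>0$ and continuous in $C^2$ at $t=0$.

**Theorem.** *Let $\gamma_0\in\mathcal X$ satisfy $\int\kappa\,ds=0$ and*

$$
\hat E[\gamma_0]<\frac{5\pi^2}{8}.
$$

*Then the solution of (1) starting at $\gamma_0$ exists for all time, $\hat E$ is non-increasing, and $L\le 16/3$. There are a horizontal segment $\gamma_\infty\in\mathcal X$ and an absolute constant $\delta>0$ such that*

$$
\|\gamma(\cdot,t)-\gamma_\infty\|_{C^j}\le C_je^{-\delta t}\qquad (j\ge0,\ t\ge1),
$$

*with constants $C_j$ depending on $\gamma_0$. In particular, this holds when $\int\kappa\,ds=0$ and $\hat E[\gamma_0]\le1.9615\,\pi$.*

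### Previous results

Wheeler and Wheeler [7] proved exponential convergence for $\hat E[\gamma_0]\le\pi/2$. The best earlier result I know is the main theorem of Deckelnick, Grunau, Nürnberg, Wheeler and Wheeler [1], with threshold $1.9615\,\pi$. The conclusion fails at $\hat E=2\pi$, where a half-period of Euler's rectangular elastica is stationary.

The proof in [1] shows that the length decreases. It uses the sharp inequality

$$
\int\kappa^4\,ds\le C_0\,L\int\kappa^2\,ds\int\kappa_s^2\,ds,\qquad C_0=0.1622778\ldots
$$

The constant is found by constrained maximisation, a five-case computation with Jacobi elliptic functions, and a numerical maximisation over the elliptic modulus. Convergence is then deduced from compactness, the classification of equilibria, and the small-energy theorem of [7]. This method stops at $1/C_0=1.96151\ldots\pi$.

### What is new

We allow the length to grow, and bound its growth by the dissipation $\int F^2\,ds$. The bound comes from one integration by parts (Lemma 1) and two calculus estimates (Lemmas 2 and 3). The same computation shows that the dissipation controls $E$, which gives exponential decay directly.

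The proof therefore needs no sharp inequality, elliptic functions, numerical optimisation, compactness, classification of equilibria or earlier convergence theorem. All constants can be checked by hand. The larger threshold is a by-product.

The vector $J$ used below is the classical first integral of the elastica equation; see [4]. Lemma 2 adapts the proof of Wirtinger's inequality by completing a square [3]. The derivative estimates in Section 3 follow the method of Dziuk, Kuwert and Schätzle [2], adapted to this boundary problem in [7]. For nearly circular closed curves, Novaga [5] also uses the dissipation to prove that $LE$ decreases, by a different, Fourier-analytic argument.

The only result about the flow that we quote is local existence, which is standard parabolic theory (see, for example, [6]).

**Local existence** [7, Theorem 1.1]. *For each $\gamma_0\in\mathcal X$, problem (1) has a unique solution on a maximal interval $[0,T)$. If $T<\infty$, then $\sup|\gamma|+\|\kappa_s\|_{L^2(ds)}$ is unbounded as $t\uparrow T$.*

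## 2. The key inequality

In this section functions are defined on $[0,\pi]$, and

$$
\langle h\rangle=\frac1\pi\int_0^\pi h\,ds,\qquad \|h\|^2=\langle|h|^2\rangle .
$$

Wirtinger's inequality states that $\|h\|\le\|h'\|$ if $h$ vanishes at both endpoints or has mean zero.

**Proposition.** *Let $\theta:[0,\pi]\to\mathbb R$ be smooth, and put $\kappa=\theta'$ and $F=\kappa''+\frac12\kappa^3$. Suppose that $\theta=\kappa'=0$ at both endpoints and that $\|\kappa\|^2\le\frac54$. Then*

$$
\langle\kappa F\rangle\le\tfrac85\|F\|^2\qquad\text{and}\qquad\|\kappa\|\le135\,\|F\|.
$$

We assume these hypotheses throughout the section. Since $\langle\kappa\rangle=0$, Wirtinger's inequality gives

$$
\|\theta\|\le\|\kappa\|\le\|\kappa'\|. \tag{2}
$$

Define

$$
J=\left(\tfrac12\kappa^2+i\kappa'\right)e^{i\theta}.
$$

Then $J$ is real at both endpoints, and direct differentiation gives

$$
J'=iFe^{i\theta},\qquad \left(i\kappa e^{-i\theta/2}\right)'=Je^{-3i\theta/2}. \tag{3}
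$$

**Lemma 1.** *For every real $c$,*

$$
\left\langle\kappa F\cos\tfrac\theta2\right\rangle=\operatorname{Re}\left\langle(J-c)^2e^{-3i\theta/2}\right\rangle-c^2\left\langle\cos\tfrac{3\theta}2\right\rangle .
$$

*Proof.* By (3),

$$
\left(i\kappa e^{-i\theta/2}(J-2c)\right)'=\left((J-c)^2-c^2\right)e^{-3i\theta/2}-\kappa Fe^{i\theta/2}.
$$

The function being differentiated is purely imaginary at both endpoints. Integrate and take real parts. ∎

The next two lemmas show that the last term in this identity has a good sign, and that the weight $\cos\frac\theta2$ can be replaced by $\frac89$ at small cost.

**Lemma 2.** $\left\langle\cos\frac{3\theta}2\right\rangle\ge\frac1{200}$.

*Proof.* Put $\varphi=\frac34\theta$ and $v=1-\cos\varphi$, so that $\sin^2\varphi=2v-v^2$. On $(0,\pi)$,

$$
\varphi'^2-\left(2v+v^2\cot^2s\right)=(\varphi'-\sin\varphi\cot s)^2+2(v\cot s)'.
$$

Since $v$ vanishes to second order at both endpoints, integration gives

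$$
\left\langle2v+v^2\cot^2s\right\rangle\le\|\varphi'\|^2\le\tfrac{45}{64}.
$$

For any $b>0$, maximising a quadratic in $v$ gives

$$
b^2\sin^2\varphi-\left(2v+v^2\cot^2s\right)=2(b^2-1)v-(b^2+\cot^2s)v^2\le\frac{(b^2-1)^2}{b^2+\cot^2s}.
$$

The substitution $x=\cot s$ shows that

$$
\left\langle\frac1{b^2+\cot^2s}\right\rangle=\frac1\pi\int_{\mathbb R}\frac{dx}{(b^2+x^2)(1+x^2)}=\frac1{b(b+1)}.
$$

Hence

$$
b^2\left\langle\sin^2\varphi\right\rangle\le\frac{45}{64}+\frac{(b-1)^2(b+1)}b .
$$

With $b=1.45$ this gives $\langle\sin^2\varphi\rangle<(0.7032+0.3422)/2.1025<0.4975$. The claim follows from $\cos\frac{3\theta}2=1-2\sin^2\varphi$. ∎

**Lemma 3.** $\left\|\left(9\cos\frac\theta2-8\right)\kappa\right\|\le\|\kappa'\|$.

*Proof.* Since $\theta$ vanishes at both endpoints,

$$
|\theta|\le\frac12\int_0^\pi|\kappa|\,ds\le\frac\pi2\|\kappa\|\le\frac{\pi\sqrt5}4<1.76 .
$$

Let $G(x)=\int_0^x\left(9\cos\frac y2-8\right)^2dy$. This function is odd and increasing, and

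$$
G(x)-x=\tfrac92\left(23x+9\sin x-64\sin\tfrac x2\right).
$$

On $(0,\pi)$ the function $9\cos\frac x2-8$ decreases from $1$ to $-8$. So $G(x)-x$, which vanishes at $0$, first decreases and then increases.

It is still negative at $x=1.76$. Indeed, the Taylor polynomials of degrees $7$ and $4$ give $\sin0.88>0.7707$ and $\sin1.76<\cos0.189<0.9822$, so

$$
23\cdot1.76+9\sin1.76<49.32<64\sin0.88 .
$$

Therefore $|G(\theta)|\le|\theta|$. Integrating by parts and using (2),

$$
\left\|\left(9\cos\tfrac\theta2-8\right)\kappa\right\|^2=\left\langle(G\circ\theta)'\kappa\right\rangle=-\left\langle G(\theta)\kappa'\right\rangle\le\|\theta\|\,\|\kappa'\|\le\|\kappa'\|^2. \qquad ∎
$$

*Proof of the Proposition.* Write

$$
f=\|F\|,\qquad p=\|\kappa'\|,\qquad D=\langle\kappa F\rangle=\tfrac12\langle\kappa^4\rangle-p^2,
$$

and choose $c=\langle\operatorname{Re}J\rangle$. The real part of $J-c$ has mean zero, and its imaginary part vanishes at both endpoints. By Wirtinger's inequality and (3),

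$$
\|J-c\|\le\|J'\|=f.
$$

Also $\|J\|^2=p^2+\frac14\langle\kappa^4\rangle=\frac32p^2+\frac12D$. Thus

$$
c^2=\|J\|^2-\|J-c\|^2\ge\tfrac32p^2+\tfrac12D-f^2 .
$$

Using Lemma 3 with Cauchy–Schwarz on the left, and Lemmas 1 and 2 on the right, we obtain

$$
\tfrac89D-\tfrac19pf\ \le\ \left\langle\kappa F\cos\tfrac\theta2\right\rangle\ \le\ f^2-\tfrac1{200}\left(\tfrac32p^2+\tfrac12D-f^2\right).
$$

After multiplication by $3600$, this reads

$$
3209\,D\le3618f^2+400pf-27p^2. \tag{4}
$$

Since $400pf-27p^2\le\frac{200^2}{27}f^2\le1482f^2$, we get $D\le\frac{5100}{3209}f^2\le\frac85f^2$. This is the first claim.

For the second, (2) gives $D\ge-\|\kappa\|f\ge-pf$. Inserting this in (4),

$$
0\ge27p^2-3609pf-3618f^2\ge(p-135f)(27p+36f).
$$

Hence $\|\kappa\|\le p\le135f$. ∎

## 3. Proof of the Theorem

Let $\gamma$ be the solution on its maximal interval $[0,T)$. From now on, $\|\cdot\|_2$ is the unnormalised $L^2(ds)$ norm. Differentiating (1) gives

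$$
\partial_t\log|\gamma_\rho|=\kappa F,\qquad \partial_t\partial_s=\partial_s\partial_t-\kappa F\partial_s,\qquad \tau_t=-F_s\nu,\qquad \kappa_t=-F_{ss}-\kappa^2F. \tag{5}
$$

At the endpoints $\tau$ is constant in time, so $F_s=0$ there. Integration by parts now gives

$$
L'=\int\kappa F\,ds,\qquad E'=-\int F^2\,ds .
$$

The integral $\int\kappa\,ds$ is continuous in $t$ and lies in $\pi\mathbb Z$, so it remains zero. Hence $\theta(s)=\int_0^s\kappa$ vanishes at both endpoints, and $\tau=\pm e^{i\theta}$.

### Step 1. The energy decays exponentially

Consider a time $t>0$ at which $\hat E\le5\pi^2/8$, and dilate the curve to length $\pi$. The mean of $\kappa^2$ becomes $2\hat E/\pi^2\le\frac54$, so the Proposition applies. Scaling back,

$$
L'\le\frac{8L^2}{5\pi^2}\int F^2\,ds,\qquad 2E\le135^2\left(\frac L\pi\right)^4\int F^2\,ds. \tag{6}
$$

The first inequality yields

$$
\hat E'=EL'+LE'\le-\left(1-\frac{8\hat E}{5\pi^2}\right)L\int F^2\,ds\le0 .
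$$

Since $\hat E(0)<5\pi^2/8$, there is no first time at which $\hat E$ reaches $5\pi^2/8$. So $\hat E$ is non-increasing, and (6) holds on all of $(0,T)$.

The supporting lines are a distance $2$ apart. By Wirtinger's inequality,

$$
2=\left|\int\cos\theta\,ds\right|\ge L-\frac12\int\theta^2\,ds\ge L\left(1-\frac{\hat E}{\pi^2}\right)\ge\frac38L .
$$

Thus $L\le16/3$. The second inequality in (6) then gives $E'\le-4\delta E$ with an absolute constant $\delta>0$. Hence

$$
\|\kappa\|_2^2\le2E(0)\,e^{-4\delta t}\qquad(0\le t<T). \tag{7}
$$

### Step 2. All derivatives of curvature decay

Fix $0<t_0<\min(1,T)$. Constants below may depend on the solution and on the order of differentiation, but not on $t\in[t_0,T)$.

Write $\kappa_m=\partial_s^m\kappa$. Let $P_q^r$ denote any constant-coefficient linear combination of products $\kappa_{j_1}\cdots\kappa_{j_q}$ with $j_1+\dots+j_q=r$. Induction using (5) gives

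$$
\partial_t\kappa_m=-\kappa_{m+4}+P_3^{m+2}+P_5^m. \tag{8}
$$

All odd derivatives of $\kappa$ vanish at the endpoints. This holds for $\kappa_1$, and for $\kappa_3=F_s-\frac32\kappa^2\kappa_1$. If $m$ is odd, each product in $P_3^{m+2}+P_5^m$ has a factor of odd order at most $m+2$. So (8) gives the claim for $\kappa_{m+4}$ inductively.

Thus $\kappa$ extends to a smooth, even, $2L$-periodic function of $s$ with mean zero. In particular, every $\kappa_j$ has a zero in $[0,L]$. We obtain

$$
\|\kappa_j\|_2\le\|\kappa\|_2^{1-j/n}\|\kappa_n\|_2^{j/n}\quad(0\le j\le n,\ n\ge1),\qquad \|\kappa_j\|_\infty^2\le2\|\kappa_j\|_2\|\kappa_{j+1}\|_2. \tag{9}
$$

The first inequality follows from Parseval's identity and Hölder's inequality. The second follows by integrating $(\kappa_j^2)_s$ from a zero of $\kappa_j$.

Fix $m\ge1$, and put $y=\|\kappa_m\|_2^2$ and $N=\|\kappa_{m+2}\|_2$. By (5), (8) and two integrations by parts,

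$$
y'=-2N^2+\int\kappa_m\left(P_3^{m+2}+P_5^m\right)ds .
$$

The boundary terms vanish because each contains an odd derivative of $\kappa$. Since $\|\kappa\|_2$ is bounded, (9) gives

$$
\|\kappa_j\|_2\le CN^{\frac j{m+2}}\quad(j\le m+2),\qquad \|\kappa_j\|_\infty\le CN^{\frac{j+1/2}{m+2}}\quad(j\le m+1).
$$

In each term of the integral, estimate $\kappa_m$ and a highest-order remaining factor in $L^2$, and all other factors in $L^\infty$. This yields

$$
y'+y\le-2N^2+C\left(N^{\frac{2m+3}{m+2}}+N^{\frac{2m+2}{m+2}}+N^{\frac{2m}{m+2}}\right)\le C',
$$

because the three exponents are less than $2$. So every $\|\kappa_m\|_2$ is bounded on $[t_0,T)$. Combining (7) with (9), with $n=2j$ when $j\ge1$, we conclude that

$$
\|\kappa_j\|_2+\|\kappa_j\|_\infty\le C_je^{-\delta t}\qquad(j\ge0,\ t_0\le t<T). \tag{10}
$$

### Step 3. Global existence and convergence

By (10), $|\partial_t\gamma|=|F|\le Ce^{-\delta t}$. So $\sup|\gamma|+\|\kappa_s\|_2$ stays bounded as $t\uparrow T$, and therefore $T=\infty$.

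To pass from $s$ to the fixed parameter $\rho$, put $\ell=\log|\gamma_\rho|$. Then $\partial_\rho=e^\ell\partial_s$ and $\partial_t\ell=\kappa F$, so $\ell$ is bounded by (10). If $\ell,\dots,\partial_\rho^{j-1}\ell$ are bounded, the chain rule gives

$$
|\partial_\rho^jh|\le C\sum_{k\le j}|\partial_s^kh| \tag{11}
$$

for every smooth $h$. Taking $h=\kappa F$, we get $|\partial_t\partial_\rho^j\ell|\le Ce^{-\delta t}$, so $\partial_\rho^j\ell$ is bounded too. By induction, (11) holds for all $j$.

Finally, take $h=F\nu$ in (11) and use (10):

$$
|\partial_t\partial_\rho^j\gamma|\le C_je^{-\delta t}.
$$

Integrating in time shows that $\gamma(\cdot,t)$ converges in every $C^j$, at rate $e^{-\delta t}$, to a smooth curve $\gamma_\infty$. The limit is immersed because $\ell$ is bounded, and so it belongs to $\mathcal X$. Its curvature vanishes by (10). Hence it is a horizontal segment. ∎
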